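# The optimal bound on the macroscopic quantum uncertainty of many depolarized qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ qubits, each depolarized independently with probability $w$, and ask how large the macroscopic uncertainty parameter $e_\rho$ of Janzing and Beth can be afterwards. We prove the bound $(C(w)+o(1))/\sqrt n$, where $C(w)$ is the trace norm of an explicit operator on a harmonic oscillator. For every $0<w<1$ this is strictly below the bound given by the best known estimate of the quantum Fisher information. The constant is optimal for all $w$ below the hashing threshold $0.252\ldots$

Furthermore, for $w\ge 0.393$ we show that the quantum Fisher information of any depolarized state is at most $n(1-w)^2/(2w-w^2)$. This lies below the channel extension bound and is asymptotically attained by spin squeezed states.

## I. Introduction

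No register of many qubits is perfectly isolated, and superpositions of macroscopically distinct states suffer first. Janzing and Beth [1] made this into a theorem about all states. They introduced a parameter $e_\rho\in[0,1]$ for quantum uncertainty on the macroscopic level and showed that, after independent depolarization with probability $w$,

$$\sqrt n\,e_\rho\le\sqrt{\frac{1-w}{w}}+o(1).$$

They left open whether stronger bounds hold.

Later work mostly uses the quantum Fisher information (see [2] for a review). The channel extension method [3,4] bounds it by $nK(w)$, where

$$K(w):=\frac{2(1-w)^2}{w(3-2w)} .\tag{1}$$

López-Incera, Sekatski and Dür [5] applied this to macroscopic superpositions. It implies $\sqrt n\,e_\rho\le\sqrt{K(w)}$, the best previous bound known to us.

The Fisher information $nK(w)$ is asymptotically attainable with noiseless ancillas [6]. Ancillas can also be avoided in the different setting of Markovian noise with arbitrarily fast control, using codes with random phases [7]. Whether the extension bound is attainable when there are neither ancillas nor control is stated as unknown in [5]. For permutation symmetric probes, an asymptotic analysis [8] gives a smaller value.

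Two examples show why the extremal states are not obvious. The cat state $(|0\dots0\rangle+|1\dots1\rangle)/\sqrt2$ has $e_\rho=1$, but the noise reduces this exponentially in $n$. A product state is robust, but never has more than $e_\rho=1/\sqrt n$. We shall see that the best states for weak noise are random superpositions of binary words whose Hamming weights are spread over a large multiple of $\sqrt n$.

The following picture motivates the answer. Bit flips give the environment an estimate of the Hamming weight, which narrows the superposition to a Gaussian wave packet. Phase flips give this packet a random momentum. The result is a thermal state of an oscillator, and the optimal constant is a property of that state.

Theorem 1 makes this precise. Theorem 2 shows that for strong noise the extension bound is not attainable without ancillas, and determines the true maximum of the Fisher information.

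## II. Two measures of quantum uncertainty in many particle systems

Let $\overline Q=\frac1n\sum_jQ_j$, where $Q_j$ is a rank one projection on qubit $j$. The parameter of [1] is

$$e_\rho:=\sup_{\overline Q,\ \|b\|\le1}|\mathrm{tr}(\rho[\overline Q,b])|=\sup_{\overline Q}\|[\rho,\overline Q]\|_1 .$$

Up to local unitaries and an additive constant, $n\overline Q$ equals

$$H:=\tfrac12\sum_j\sigma_z^{(j)} .$$

The quantum Fisher information with respect to $H$ is

$$F(\rho):=\sup_{X=X^*}\frac{\big(\mathrm{tr}(\rho\, i[H,X])\big)^2}{\mathrm{tr}(\rho X^2)} .$$

It equals the largest classical Fisher information of a measurement on the family $e^{-i\theta H}\rho e^{i\theta H}$ at $\theta=0$ [9]. The two measures are related by the following standard facts.

**Lemma 1.** *Let $\rho$ have full rank. Then $\|[\rho,H]\|_1^2\le F(\rho)$. If $H$ also denotes the corresponding sum over $m$ copies, then*
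$$\liminf_{m\to\infty}\tfrac1m\|[\rho^{\otimes m},H]\|_1^2\ge\tfrac2\pi F(\rho).$$

*Proof:* For the first claim take $X$ to be the sign of $i[\rho,H]$. For the second, perform the optimal measurement on each copy. The logarithmic derivatives $\ell_1,\dots,\ell_m$ of the outcome probabilities are independent, with mean $0$ and variance $F(\rho)$. Measurements contract the trace norm, so $\|[\rho^{\otimes m},H]\|_1\ge\mathbb E|\ell_1+\dots+\ell_m|$. Now apply the central limit theorem. $\Box$

The exact ratio of the two measures will be given by an oscillator. Let $\gamma_v$ be the centred Gaussian density of variance $v$. For $\nu>1$ let $\tau_\nu$ be the state on $L^2(\mathbb R)$ with kernel

$$\tau_\nu(s,s'):=\sqrt{\gamma_1(s)\gamma_1(s')}\;e^{-(\nu^2-1)(s-s')^2/8}.\tag{2}$$

This is the centred Gaussian state in which position $\hat s$ and momentum $\hat p$ are uncorrelated and have variances $1$ and $\nu^2/4$. In terms of an annihilation operator $a$,

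$$\hat s=\frac{a+a^*}{\sqrt\nu},\qquad \hat p=\sqrt\nu\,\frac{a-a^*}{2i},\qquad\tau_\nu=(1-\lambda)\lambda^{a^*a},\qquad\lambda=\frac{\nu-1}{\nu+1}.$$

We define

$$g(\nu):=\frac\nu2\,\|[\tau_\nu,\hat s]\|_1=\frac{\sqrt\nu}{2}(1-\lambda)^2\,\|T\|_1 .$$

Here $T$ is the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $t_k=\sqrt{k+1}\,\lambda^k$ for $k\ge0$. In particular $g$ is continuous.

**Lemma 2.** *For all $\nu>1$ we have $\sqrt{2/\pi}\le g(\nu)<1$. Moreover $0.844<g(\sqrt3)<0.857$.*

*Proof:* Put $\Delta:=-i[\hat s,\tau_\nu]$. Comparing matrix elements in the number basis gives $\Delta=-2\nu^{-2}(\hat p\tau_\nu+\tau_\nu\hat p)$. If $b$ is the sign of $\Delta$, the Cauchy–Schwarz inequality gives

$$\|\Delta\|_1=-4\nu^{-2}\,\mathrm{Re}\,\mathrm{tr}(\tau_\nu^{1/2}b\,\hat p\,\tau_\nu^{1/2})\le2/\nu .$$

Equality would make $\hat p$ a fixed multiple of $b$ on all number states. This is impossible because $\|\hat p|k\rangle\|\to\infty$. Hence $g<1$.

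The operator $\Delta$ is the derivative of $\tau_\nu$ under momentum shifts. Measuring $\hat p$ therefore gives $\|\Delta\|_1\ge\int|\gamma'_{\nu^2/4}|=\frac2\nu\sqrt{2/\pi}$.

For the last claim, compress $T$ to the index blocks $\{0,1,2,3\}$ and $\{4,5\}$ for a lower bound. For an upper bound, split $T$ into the rank two matrices formed by one odd row and column. This gives

$$\sqrt{(t_0+t_2)^2+t_1^2}+t_4\le\tfrac12\|T\|_1\le\sum_{k\ge0}\sqrt{t_{2k}^2+t_{2k+1}^2}.$$

For $\nu=\sqrt3$ we have $\lambda=2-\sqrt3$. The left side exceeds $1.197$, the right side is below $1.214$, and $\sqrt\nu(1-\lambda)^2=0.7052\ldots$ $\Box$

## III. The error model

Fix $0<w<1$ and put $\eta:=1-w$. The depolarizing channel on one qubit is

$$\mathcal D(\rho):=\eta\rho+w\,\mathrm{tr}(\rho)\,\frac{\mathbb 1}{2} .$$

It applies the identity with probability $p_0=1-3w/4$ and each Pauli matrix with probability $p_1=w/4$. We write $D$ for its tensor power on the qubits under consideration.

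The map $D$ is selfadjoint with respect to the trace and commutes with local unitaries. Hence

$$E_n(w):=\max_\rho e_{D(\rho)}=\frac1n\max_\rho\|[D(\rho),H]\|_1 .$$

We also put $F_n(w):=\max_\rho F(D(\rho))$. Let $E_n^{\rm anc}(w)\ge E_n(w)$ be the supremum of $\frac1n\|[D(\rho),H]\|_1$ when $\rho$ may include ancillas on which neither $D$ nor $H$ acts.

The *hashing threshold* $w_h=0.252\ldots$ is the value of $w$ at which the distribution $(p_0,p_1,p_1,p_1)$ has an entropy of one bit [10].

We need the fact that small changes of the noise cannot be detected. The proof is the classical simulation argument of [4,11].

**Lemma 3.** *Let $\Lambda_n,\Lambda_n'$ be qubit channels converging to $\mathcal D$, with $\Lambda_n-\Lambda_n'=O(1/n)$. Then $\Lambda_n^{\otimes n}-\Lambda_n'^{\otimes n}\to0$ in the diamond norm.*

*Proof:* The Choi matrix of $\mathcal D$ has full rank. So $\mathcal D$ lies in the interior of a simplex, of full dimension in the set of channels, whose vertices are channels. For large $n$ the barycentric coordinates $r_n,r_n'$ of $\Lambda_n,\Lambda_n'$ are bounded away from zero and differ by $O(1/n)$. Their relative entropy is thus $O(n^{-2})$.

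By Pinsker's inequality, $\|r_n^{\otimes n}-r_n'^{\otimes n}\|_1=O(n^{-1/2})$. This quantity bounds the diamond norm in question. $\Box$

## IV. Optimal statements about fragility

From now on let

$$\kappa:=\sqrt{\frac{2-w}{w}},\qquad\nu:=\sqrt{\frac{(2-w)(3-2w)}{2(1-w)^2}} .$$

Then $\kappa/\nu=\sqrt{K(w)}$, and we define

$$C(w):=\frac\kappa2\,\|[\tau_\nu,\hat s]\|_1=g(\nu)\sqrt{K(w)} .$$

**Theorem 1.** *For every $0<w<1$,*
$$\limsup_{n\to\infty}\sqrt n\,E_n(w)\le\lim_{n\to\infty}\sqrt n\,E_n^{\rm anc}(w)=C(w).$$
*For $0<w<w_h$ the bound is attained without ancillas:*
$$\lim_{n\to\infty}\sqrt n\,\max_\rho e_{D(\rho)}=C(w).$$

Lemma 2 gives the comparison with the earlier bounds at once.

**Corollary 1.** *We have $C(w)<\sqrt{K(w)}$ for every $0<w<1$. Moreover*
$$0.68<\lim_{w\to0}\sqrt w\,C(w)=\sqrt{2/3}\;g(\sqrt3)<0.70 .$$

The corresponding limit is $1$ for the bound of [1], and $0.816\ldots$ for the channel extension bound.

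The proof has three steps. The first passes to a weak limit on a Fock space and identifies it by a commutant argument, as Fujiwara and Yamagata [12] do for families of states. The second uses the oscillator limit of many spins, as in Guţă and Kahn [13]. The third is a random coding argument of the hashing and decoupling type [10,14].

*Proof (of Theorem 1):*

**Step 1: $\limsup\sqrt n\,E_n^{\rm anc}\le C(w)$.**

By convexity there are pure states $\psi_n$ of qubits and ancillas, and selfadjoint $b_n$ with $\|b_n\|\le1$, such that

$$\delta_n:=n^{-1/2}\,\mathrm{tr}\big(-i[H,D(\psi_n)]\,b_n\big)$$

converges along a subsequence to the upper limit in question.

Let $\sigma_+=|0\rangle\langle1|$ and $\sigma_-=|1\rangle\langle0|$. Let $\epsilon_0,\epsilon_z,\epsilon_+,\epsilon_-$ be an orthonormal basis of an environment. The isometry

$$V:=\sqrt{p_0}\,\mathbb 1\otimes\epsilon_0+\sqrt{p_1}\,\sigma_z\otimes\epsilon_z+\sqrt{2p_1}\,(\sigma_+\otimes\epsilon_++\sigma_-\otimes\epsilon_-)$$

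dilates $\mathcal D$. For $\zeta\in\mathbb C^3$ put

$$U_\zeta:=\zeta_1\,\sigma_z\otimes\epsilon_0+\zeta_2\,\mathbb 1\otimes\epsilon_z+\zeta_3\,(\sigma_-\otimes\epsilon_--\sigma_+\otimes\epsilon_+).$$

With the unit vector $u:=(\sqrt{p_0},\sqrt{p_1},\sqrt{2p_1})$ we have

$$U_{\zeta'}^*U_\zeta=\langle\zeta',\zeta\rangle\mathbb 1,\qquad V^*U_\zeta=(u\cdot\zeta)\,\sigma_z.\tag{3}$$

Let $\mathcal P:=u^\perp\subset\mathbb R^3$. We restrict $\zeta=x+iy$ to the complexification $\mathcal P_{\mathbb C}$ of this plane. Then $(V+U_\zeta/\sqrt n)/\sqrt{1+|\zeta|^2/n}$ is an isometry. Tracing out the environment gives a channel

$$\Lambda_{n,\zeta}(\rho)=\mathcal D(\rho)+\frac1{\sqrt n}\Big(\chi\sigma_z\rho+\bar\chi\rho\sigma_z-2\,\mathrm{Re}\chi\,(\sigma_-\rho\sigma_+-\sigma_+\rho\sigma_-)\Big)+O\Big(\frac{|\zeta|^2}{n}\Big),\tag{4}$$

where

$$\chi=\chi(\zeta):=\sqrt{p_0}\,\zeta_1+\sqrt{p_1}\,\bar\zeta_2=\alpha\cdot x+i\,\beta\cdot y .$$

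Here $\alpha$ and $\beta$ are the orthogonal projections onto $\mathcal P$ of $(\sqrt{p_0},\sqrt{p_1},0)$ and $(\sqrt{p_0},-\sqrt{p_1},0)$. They satisfy

$$|\alpha|^2=\frac{w(2-w)}4,\qquad|\beta|^2=\frac{w(3-2w)}2,\qquad\alpha\cdot\beta=\frac{w\eta}2 .\tag{5}$$

By (3), the assignment

$$\bigotimes_j(c_j,\zeta^{(j)})\mapsto\Big(\bigotimes_j(c_jV+U_{\zeta^{(j)}})\Big)\psi_n$$

defines an isometry on $(\mathbb C\oplus\mathcal P_{\mathbb C})^{\otimes n}$. Let $\mathcal F$ be the bosonic Fock space over $\mathcal P_{\mathbb C}$, with vacuum $\Omega$. We identify the symmetric tensors with the states of at most $n$ particles in $\mathcal F$ via

$$(1,\zeta)^{\otimes n}\leftrightarrow\bigoplus_{k\le n}\binom nk^{1/2}\zeta^{\otimes k}.$$

Extending by zero gives a partial isometry $I_n$ on $\mathcal F$. Put $B_n:=I_n^*b_nI_n$. Along a further subsequence, $B_n$ converges weakly to a selfadjoint $B$ with $\|B\|\le1$.

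Let $\phi_{n,\zeta}\in\mathcal F$ correspond to the normalized vector $(1,\zeta/\sqrt n)^{\otimes n}$. By construction,

$$\langle\phi_{n,\zeta},B_n\phi_{n,\zeta}\rangle=\mathrm{tr}\big(b_n\,\Lambda_{n,\zeta}^{\otimes n}(\psi_n)\big).\tag{6}$$

By dominated convergence, $\phi_{n,\zeta}$ tends in norm to the coherent state $|\zeta\rangle$. So (4), (6) and Lemma 3 show that $\langle\zeta|B|\zeta\rangle$ depends only on $\chi(\zeta)$. A bounded operator is determined by its expectation values in coherent states. Hence $B$ commutes with every Weyl operator $W(\zeta)$ for which $\chi(\zeta)=0$.

Represent $\mathcal F$ as $L^2(\mathcal P)$, with quadratures $\hat x=(a+a^*)/2$ and $\hat y=(a-a^*)/2i$. Then $W(x+iy)=e^{2i(y\cdot\hat x-x\cdot\hat y)}$.

Since $\alpha\cdot\beta\neq0$, we may write the points of $\mathcal P$ as $t_1\beta+t_2\alpha^\perp$, where $\alpha^\perp\in\mathcal P$ is a unit vector orthogonal to $\alpha$. The condition $\chi(\zeta)=0$ means $x\perp\alpha$ and $y\perp\beta$. The corresponding Weyl operators comprise all translations of $t_2$ and all multiplications by $e^{ict_2}$. These act irreducibly on $L^2(dt_2)$. Therefore $B=B_1\otimes\mathbb 1$, with $B_1$ acting on $L^2(dt_1)$.

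A canonical pair for this first factor is

$$\hat s=\frac{2\,\alpha\cdot\hat x}{|\alpha|},\qquad\hat p=\frac{|\alpha|\;\beta\cdot\hat y}{\alpha\cdot\beta}.$$

In the vacuum these are uncorrelated. By (5) their variances are $1$ and $|\alpha|^2|\beta|^2/\big(4(\alpha\cdot\beta)^2\big)=\nu^2/4$. The vacuum thus restricts to $\tau_\nu$.

Finally take $\zeta_0:=-i\alpha/w$, so that $\chi(\zeta_0)=-i\eta/2$. The bracket in (4) then equals $-i[\sigma_z/2,\mathcal D(\rho)]$. As a one-particle vector, $\zeta_0$ equals $-i\frac\kappa2\hat s\,\Omega$. Differentiating (6) along $\zeta=t\zeta_0$ at $t=0$ gives

$$\delta_n=2\,\mathrm{Re}\big\langle\Omega,B_n(-i\tfrac\kappa2\hat s)\Omega\big\rangle\longrightarrow\tfrac\kappa2\,\mathrm{tr}\big(-i[\hat s,\tau_\nu]B_1\big)\le C(w).$$

**Step 2: $\liminf\sqrt n\,E_n^{\rm anc}\ge C(w)$.**

Fix a continuous function $h\ge0$ with compact support and $\int h^2=1$. For $R>0$ put

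$$f(t):=\frac{h(t/R)}{\sqrt{R\,\gamma_1(t)}},\qquad M:=\frac{2H}{\sqrt n}.$$

Pair each qubit with an ancilla in the state $\Phi=(|00\rangle+|11\rangle)/\sqrt2$, and take the input vector $f(M)\Phi^{\otimes n}$. Its squared norm $N_n$ tends to $\int f^2\gamma_1=1$.

On $\Phi^{\otimes n}$ the operator $M$ acts like its copy $M'$ on the ancillas. The unnormalized output is therefore

$$\rho_n=f(M')\,J^{\otimes n}f(M'),\qquad J=\eta|\Phi\rangle\langle\Phi|+\tfrac w4\mathbb 1 .$$

Put $q:=w/2$ and $r:=\eta/(1-q)$. The state $J$ gives weight $q/2$ to each of the vectors $|01\rangle$ and $|10\rangle$. On the span of $|00\rangle,|11\rangle$ it equals $(1-q)\omega$, with $\omega=(\mathbb 1+r\sigma_x)/2$. On this span, $\sigma_z$ of the qubit and $\sigma_z$ of the ancilla both act as $\sigma_z$.

So $\rho_n$ and $H$ are block diagonal, with blocks labelled by the positions and values of the odd pairs. This gives

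$$n^{-1/2}\|[\rho_n,H]\|_1=\tfrac12\,\mathbb E\,\big\|f(L+y)\,[\omega^{\otimes k},L]\,f(L+y)\big\|_1 .\tag{7}$$

Here $k$ is binomial with parameters $(n,1-q)$, and $L=n^{-1/2}\sum_{l\le k}\sigma_z^{(l)}$. The variable $y$ is a sum of $n-k$ independent signs divided by $\sqrt n$. Its distribution converges to $\gamma_q$.

Next decompose the $k$ effective qubits into irreducible spins $j$, with the eigenbasis $|m\rangle$ of the $x$-component of the spin for the eigenvalues $j-m$, $0\le m\le2j$. On such a block, $\omega^{\otimes k}$ is proportional to the state $\omega_j$ with eigenvalues proportional to $\lambda_0^m$, where $\lambda_0=(1-r)/(1+r)$. The operator $L$ becomes the tridiagonal matrix $L_j$ with

$$\langle m+1|L_j|m\rangle=\sqrt{(m+1)(2j-m)/n}.$$

Thus (7) is an average over $(j,y)$ of the same expression with $\omega_j$ and $L_j$. The variable $m$ is bounded in probability. By the law of large numbers, $2(j-m)/n\to(1-q)r=\eta$. Hence $2j/n\to\eta$ in probability.

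Consider any sequence with $2j/n\to\eta$ and $y_n\to y$, and extend all matrices by zero to $\ell^2$. Put

$$\hat\xi:=\sqrt\eta\,(a+a^*),\qquad\omega_\infty:=(1-\lambda_0)\lambda_0^{a^*a}.$$

Then $L_j\to\hat\xi$ on finitely supported vectors, which form a core for $\hat\xi$. Therefore $f(L_j+y_n)\to f(\hat\xi+y)$ strongly ([15], Theorems VIII.25 and VIII.20).

The tridiagonal matrices $[\omega_j,L_j]$ converge entrywise to $[\omega_\infty,\hat\xi]$, and their entries are bounded by $\lambda_0^m\sqrt{m+1}$. So they converge in trace norm, and so does the product in (7). Fatou's lemma for convergence in distribution now gives

$$\liminf_n n^{-1/2}\|[\rho_n,H]\|_1\ge\frac12\int\gamma_q(y)\,\big\|f(\hat\xi+y)[\omega_\infty,\hat\xi]f(\hat\xi+y)\big\|_1\,dy.\tag{8}$$

By (2), the kernel of $\omega_\infty$ in the variable $\xi$ is

$$\sqrt{\gamma_{1-q}(\xi)\gamma_{1-q}(\xi')}\;\exp\Big(-\frac{r^{-2}-1}{8(1-q)}(\xi-\xi')^2\Big).$$

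Note that $\kappa^2=(1-q)/q$, and substitute $\xi=\kappa^2y+\kappa s$. Then

$$\xi+y=\frac yq+\kappa s,\qquad\frac{\gamma_q(y)\gamma_{1-q}(\xi)}{\gamma_1(\xi+y)}\,d\xi=\frac{\gamma_1(s)}q\,ds,\qquad\frac{r^{-2}-1}{q}=\nu^2-1 .$$

With $\theta:=y/(qR)$, the right side of (8) becomes

$$\frac\kappa2\int\big\|h(\theta+\kappa\hat s/R)\,[\tau_\nu,\hat s]\,h(\theta+\kappa\hat s/R)\big\|_1\,d\theta .$$

As $R\to\infty$, the operator $h(\theta+\kappa\hat s/R)$ tends strongly to the scalar $h(\theta)$. By Fatou's lemma the lower limit of the last expression is at least $C(w)\int h^2=C(w)$.

**Step 3: removal of the ancillas for $w<w_h$.**

Fix $R$. The operators $f_0:=f(M)$ and $f_1:=Mf(M)$ have norms at most some $c$ independent of $n$. For a unit vector $\varphi$, with or without ancillas, put $\Pi=|\varphi\rangle\langle\varphi|$ and

$$A(\varphi):=n^{-1/2}[D(f_0\Pi f_0),H]=\tfrac12\sum_ep_e\,\sigma_e(f_0\Pi f_1-f_1\Pi f_0)\sigma_e .$$

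The sum runs over Pauli strings $\sigma_e$ with their probabilities $p_e$. We used that $D$ commutes with $[\,\cdot\,,H]$. Step 2 estimated $\|A(\Phi^{\otimes n})\|_1$. It suffices to find $n$-qubit vectors $\varphi_n$ with

$$\|A(\varphi_n)\|_1-\|A(\Phi^{\otimes n})\|_1\to0,\qquad\|f_0\varphi_n\|\to1.\tag{9}$$

Since $w<w_h$, there are $\varepsilon>0$ and sets $\mathcal T$ of typical strings with $|\mathcal T|\le2^{(1-\varepsilon)n}$ whose probability tends to $1$. Restricting the sum to $\mathcal T$ changes $A(\varphi)$ by $o(1)$ in trace norm, uniformly in $\varphi$.

The restricted sum has the form $\Gamma\Sigma\Gamma^*$. The columns of $\Gamma$ are the vectors $\sqrt{p_e}\,\sigma_ef_l\varphi$ for $e\in\mathcal T$ and $l\in\{0,1\}$. The matrix $\Sigma$ does not depend on $\varphi$ and has norm $1/2$. By the polar decomposition, the trace norm of the restricted sum is $\|G^{1/2}\Sigma G^{1/2}\|_1$, where $G=\Gamma^*\Gamma$ has the entries

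$$\sqrt{p_ep_{e'}}\,\langle\varphi,f_l\sigma_e\sigma_{e'}f_{l'}\varphi\rangle .$$

Now choose $\varphi$ uniformly at random in $(\mathbb C^2)^{\otimes n}$. For every operator $O$, the variable $\langle\varphi,O\varphi\rangle$ has mean

$$2^{-n}\mathrm{tr}\,O=\langle\Phi^{\otimes n},O\,\Phi^{\otimes n}\rangle$$

and variance at most $2^{-n}\|O\|^2$. So $\overline G:=\mathbb EG$ is the Gram matrix belonging to $\Phi^{\otimes n}$, and $\mathbb E\|G-\overline G\|_2^2\le4c^42^{-n}$. Consequently

$$\mathbb E\|G-\overline G\|_1\le2c^2\sqrt{2|\mathcal T|\,2^{-n}}\to0 .$$

Likewise $\|f_0\varphi\|^2-N_n\to0$ in mean square. By Markov's inequality we can choose $\varphi_n$ for which both differences tend to zero.

The Powers–Størmer inequality [16] states that $\|G^{1/2}-\overline G^{1/2}\|_2^2\le\|G-\overline G\|_1$. Both Gram matrices have trace at most $2c^2$. Hölder's inequality therefore gives

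$$\|G^{1/2}\Sigma G^{1/2}-\overline G^{1/2}\Sigma\overline G^{1/2}\|_1\to0 .$$

This proves (9). Letting $R\to\infty$ completes the proof. $\Box$

In Step 3 the noisy qubits serve as ancillas for each other. For strong noise this cannot work, because the environment then holds too much of their state. The next theorem turns this obstruction into a sharp bound. Put

$$w_c:=\frac{5-\sqrt7}6=0.392\ldots$$

**Theorem 2.** *Let $w_c\le w<1$. Then for every $n$ and every $n$-qubit state $\rho$,*
$$F(D(\rho))\le n\,\frac{\eta^2}{1-\eta^2}.$$
*The constant is optimal: $F_n(w)/n\to\eta^2/(1-\eta^2)$.*

The extension bound (1) is larger by the factor $2(1+\eta)/(1+2\eta)$, which tends to $2$ as $w\to1$. For $e_\rho$ we obtain the following.

**Corollary 2.** *For $w_c\le w<1$ and every $n$ we have $\sqrt n\,E_n(w)\le\eta/\sqrt{1-\eta^2}$. The lower limit of the left side is at least $\sqrt{2/\pi}$ times this bound. For $w\ge2/3$ the bound is strictly smaller than $C(w)$.*

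*Proof:* The first claim follows from Lemma 1. For the second, apply Lemma 1 to many copies of an optimal state of $k$ qubits, and let $k\to\infty$. Left-over qubits can be put into the state $|0\rangle$, which does not change the trace norm. For the third, $\eta\le1/3$ gives $2(1+\eta)/(1+2\eta)\ge8/5>\pi/2$, and Lemma 2 applies. $\Box$

To prove Theorem 2 we use block matrices $\mathsf g=(\mathsf g_{\mu\mu'})$, with indices in $\{0,x,y,z\}$ and with $2\times2$ matrices as entries. Let $\mathsf G$ be a linear combination of $k$-fold tensor products of such matrices. For $X=\sum_\mu x_\mu\sigma_\mu$, expanded in Pauli strings on $k$ qubits, put

$$\mathsf G[X]:=\sum_{\mu,\mu'}\bar x_\mu x_{\mu'}\mathsf G_{\mu\mu'} .$$

This is an operator on the $k$ qubits. It is positive whenever $\mathsf G\ge0$ as a block matrix.

For $a,b\in\{x,y,z\}$ define

$$\mathsf d_{\mu\mu'}:=\mathcal D(\sigma_\mu)\mathcal D(\sigma_{\mu'}),\qquad\mathsf v_{ab}:=\delta_{ab}\mathbb 1,\qquad\mathsf p_{ab}:=\sigma_a\sigma_b .$$

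The entries of $\mathsf v$ and $\mathsf p$ with an index $0$ are zero. All three matrices are positive. Since $\mathsf p^2=3\mathsf p$, the matrix $\mathsf p/3$ is a projection, so $\mathsf v-\mathsf p/3\ge0$ as well. Put

$$\mathsf m:=\mathsf d+w\eta\,\mathsf p+w\,\mathsf v,\qquad\mathsf q:=\mathsf d+w\eta\,\mathsf p+\tfrac w2\mathsf v .$$

Then $\mathsf m_{\mu\mu'}=\mathcal D(\sigma_\mu\sigma_{\mu'})$, and hence

$$\mathsf m^{\otimes k}[X]=D(X^*X),\qquad\mathsf d^{\otimes k}[X]=D(X)^*D(X).$$

The next lemma is modelled on the familiar fact that a channel which can be cloned makes noncommuting observables jointly measurable (cf. [17]). Its proof is purely algebraic.

**Lemma 4.** *Let $w\ge w_c$. For selfadjoint $A,B$ on $k$ qubits and $Z=A\pm iB$,*
$$D(Z)^*D(Z)\le\mathsf q^{\otimes k}[A]+\mathsf q^{\otimes k}[B].$$

*Proof:* Let $\mathsf c:=\mathsf d-\eta^2\mathsf p+\frac w2\mathsf v$. Its entries are $\mathsf c_{00}=\mathbb 1$, $\mathsf c_{0a}=\mathsf c_{a0}=\eta\sigma_a$ and $\mathsf c_{ab}=\frac w2\delta_{ab}\mathbb 1$. They are symmetric in the two indices. Hence

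$$\mathsf c^{\otimes k}[Z]=\mathsf c^{\otimes k}[Z^*].\tag{10}$$

With respect to the positive matrices $\mathsf d$, $\mathsf v-\mathsf p/3$ and $\mathsf p/3$, the coefficients of $\mathsf c$ and $\mathsf q$ are

$$\Big(1,\ \frac w2,\ \frac w2-3\eta^2\Big)\qquad\text{and}\qquad\Big(1,\ \frac w2,\ \frac w2+3w\eta\Big).$$

The condition $w\ge w_c$ is equivalent to $3\eta^2\le w(1+3\eta)$. So each coefficient of $\mathsf c$ is bounded in absolute value by the corresponding coefficient of $\mathsf q$. Expanding the tensor powers shows that $\mathsf r:=\mathsf c^{\otimes k}-\mathsf d^{\otimes k}$ satisfies

$$\pm\mathsf r\le\mathsf q^{\otimes k}-\mathsf d^{\otimes k}.$$

Together with (10) this gives

$$\mathsf d^{\otimes k}[Z]-\mathsf d^{\otimes k}[Z^*]=\mathsf r[Z^*]-\mathsf r[Z]\le(\mathsf q^{\otimes k}-\mathsf d^{\otimes k})[Z^*]+(\mathsf q^{\otimes k}-\mathsf d^{\otimes k})[Z].$$

Thus $2\mathsf d^{\otimes k}[Z]\le\mathsf q^{\otimes k}[Z]+\mathsf q^{\otimes k}[Z^*]=2\mathsf q^{\otimes k}[A]+2\mathsf q^{\otimes k}[B]$. $\Box$

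*Proof (of Theorem 2):* We first claim that

$$\mathsf m^{\otimes n}\ge\sum_{j=1}^n\Big(w\eta\;\mathsf p^{(j)}\otimes\mathsf d^{\otimes(n-1)}+w\;\mathsf v^{(j)}\otimes\mathsf q^{\otimes(n-1)}\Big),\tag{11}$$

where the superscript marks the factor belonging to qubit $j$.

To see this, expand both sides into tensor products of the positive matrices $\mathsf d$, $w\eta\mathsf p$ and $w\mathsf v$. On the left every product has coefficient $1$. On the right, a product with $l\ge1$ factors $w\mathsf v$ has coefficient $l\,2^{1-l}\le1$. A product without such a factor has coefficient $0$ or $1$. This proves (11).

Let $X$ be selfadjoint. For fixed $j$ write $X=\mathbb 1\otimes A_0+\sum_a\sigma_a^{(j)}\otimes A_a$, with selfadjoint $A_\mu$ acting on the other qubits. Put

$$Y_j:=\sum_a\sigma_a^{(j)}\otimes D(A_a),$$

$$W_j:=\tfrac i2[\sigma_z^{(j)},Y_j]=\sigma_x^{(j)}\otimes D(A_y)-\sigma_y^{(j)}\otimes D(A_x).$$

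Then $D(i[H,X])=\eta\sum_jW_j$. Write $\langle\cdot\rangle$ for the expectation value in the input state $\rho$. We show that both block matrices in the $j$-th term of (11), evaluated at $X$, have expectation value at least $\langle W_j\rangle^2$.

For the first, $(\mathsf p^{(j)}\otimes\mathsf d^{\otimes(n-1)})[X]=Y_j^2$. The Cauchy–Schwarz inequality gives

$$\langle W_j\rangle^2=\big(\mathrm{Im}\langle\sigma_z^{(j)}Y_j\rangle\big)^2\le\langle Y_j^2\rangle .$$

For the second, put $Z=A_x+iA_y$. Lemma 4 gives

$$\begin{aligned}W_j^2&=|0\rangle\langle0|\otimes D(Z)^*D(Z)+|1\rangle\langle1|\otimes D(Z)D(Z)^*\\&\le\mathbb 1\otimes\sum_a\mathsf q^{\otimes(n-1)}[A_a]=(\mathsf v^{(j)}\otimes\mathsf q^{\otimes(n-1)})[X],\end{aligned}$$

and $\langle W_j\rangle^2\le\langle W_j^2\rangle$.

Inserting both estimates into (11), we obtain

$$\mathrm{tr}(D(\rho)X^2)\ge w(1+\eta)\sum_j\langle W_j\rangle^2\ge\frac{1-\eta^2}{n\eta^2}\Big(\mathrm{tr}\big(D(\rho)\,i[H,X]\big)\Big)^2 .$$

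This is the claimed upper bound.

The matching lower bound is the known performance of spin squeezing [8,18]. There are states with $\langle\sum_j\sigma_x^{(j)}\rangle=n-o(n)$ and $\langle X^2\rangle=o(n)$ for $X=\sum_j\sigma_y^{(j)}$ [19]. For this $X$,

$$D(i[H,X])=\eta\sum_j\sigma_x^{(j)},\qquad D(X^2)=n(1-\eta^2)\mathbb 1+\eta^2X^2 .$$

Hence $F_n(w)/n\ge\eta^2/(1-\eta^2)-o(1)$. $\Box$

**Example.** Some restriction on $w$ is necessary in Theorem 2. Encode a squeezed state of $n/2$ qubits by $|0\rangle\mapsto|00\rangle$ and $|1\rangle\mapsto|11\rangle$. Let $X$ be the sum over all pairs of $(\sigma_x\otimes\sigma_y+\sigma_y\otimes\sigma_x)/2$. Then

$$\langle D(i[H,X])\rangle=\eta^2n-o(n),\qquad\langle D(X^2)\rangle=\frac n4(1+\eta^2-2\eta^4)+o(n).$$

The Fisher information per qubit is therefore asymptotically at least $4\eta^4/\big((1-\eta^2)(1+2\eta^2)\big)$. This exceeds $\eta^2/(1-\eta^2)$ for $w<1-1/\sqrt2=0.292\ldots$

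## V. Conclusions

For all error probabilities below the hashing threshold, the largest value of $e_\rho$ that survives independent depolarization is $(C(w)+o(1))/\sqrt n$. In this range the question of [1] about stronger bounds is settled to leading order. For small $w$ the optimal constant is about 15% below the one given by the channel extension bound.

For $w\ge w_c$ we have determined the asymptotic maximum of the quantum Fisher information over all states. Spin squeezing is optimal there, and the extension bound cannot be reached without noiseless ancillas.

Both upper bounds also apply to circuits of any depth, including those that perform error correction. Suppose that one-qubit unitaries are perfect, that every two-qubit gate is followed by $\mathcal D$ on both of its qubits, and that every qubit takes part in such a gate. The last error on each qubit commutes with all later operations, so the output has the form $D(\rho)$. The correlated gate errors also considered in [1] are not treated here.

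Three questions remain open. Theorem 1 gives no rate of convergence. For $w\ge w_h$ the exact constant for $e_\rho$ without ancillas is unknown, although Corollary 2 fixes it within a factor $\sqrt{\pi/2}$ for $w\ge w_c$. Finally, the error probability at which spin squeezing becomes optimal is located only between $0.292$ and $0.393$.
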